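\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\rr{{\bf R}}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\ep{\epsilon}
\def\la{\lambda}
\def\om{\omega}
\def\su{\subseteq}
\def\se{\setminus}
\def\pf{{\par\bf Proof.\ \ }}
\def\qed{\nopagebreak\par\noindent\nopagebreak$\blacksquare$\par}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{center}
{\bf\Large Short proofs of two theorems on functions with
approximately continuous vertical sections}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

A measurable function $g:\rr\to\rr$ is called approximately continuous
if, for every $y$ and every $\delta>0$, the set
$\{t:|g(t)-g(y)|<\delta\}$ has density one at $y$. When $g$ is also
bounded, its averages over intervals containing $y$ tend to $g(y)$ as
the lengths tend to zero. Pointwise limits of sequences of continuous
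functions are called Baire 1, and pointwise limits of sequences of
Baire 1 functions are called Baire 2.

The sections of a function $f$ of two variables are written
$$f_x=f(x,\cdot),\qquad f^y=f(\cdot,y),$$
and similarly for sets. Lebesgue measure is denoted by $\la$.
Davies \cite{dav} proved that $f$ is Baire 2 if all its sections are
approximately continuous. Laczkovich and Miller \cite{lm} asked less of
the horizontal sections. Their main results are a theorem of ZFC and a
consistency theorem (Theorems 1 and 4 of \cite{lm}). We give short
direct proofs of both.

\begin{theorem}\label{baire}
If every vertical section $f_x$ of $f:\rr^2\to\rr$ is approximately
continuous and every horizontal section $f^y$ is Baire 1, then $f$ is
Baire 2.
\end{theorem}

\begin{theorem}\label{random}
The following holds after $\om_2$ random reals are added to a model of
CH. If every $f_x$ is approximately continuous and every $f^y$ is
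measurable, then $f:\rr^2\to\rr$ is measurable.
\end{theorem}

{\bf Remarks.} Both theorems come down to the regularity of
$F(x)=\int_0^1f(x,t)\,dt$. In each case we construct good minorants of
$F$, and then do the same for $1-f$.

For Theorem \ref{baire}, the regularity of $F$ is a theorem of Bourgain,
Fremlin and Talagrand \cite{bft}. It is quoted without proof in
\cite{lm}, and it contains the whole difficulty. We prove it from
Baire's theorem on points of continuity. The starting point is Baire's
classical procedure of removing, one after another, relatively open sets
on which a function is nearly constant. Taking measurable hulls lets us
run this procedure for almost all sections at once.

The proof of Theorem \ref{random} in \cite{lm} first produces a
paradoxical plane set from a counterexample, using the theorem of
\cite{bft} and a density theorem for sections. It then excludes that set
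by two properties of the model: $\om_1$ null sets do not cover the line,
and every nonnull set has a nonnull subset of size $\om_1$. For the use
of such cardinal conditions in strong Fubini theorems, see Shipman
\cite{ship}, Ciesielski and Laczkovich \cite{cl}, and Fremlin
\cite[\S537]{fre}, where they are combined with the law of large
numbers. We need neither the plane set nor the two properties. Instead
we take the section of $f$ at one new random real and integrate its name
over the new coordinates. The use of random reals for Fubini theorems
goes back to Friedman \cite{fri}. Closing a set of coordinates under
witnesses is a standard device, also used in \cite{lm}, as is the
recovery of $f$ from its vertical averages. I have not compared the
arguments below in detail with those of \cite{bft} and \cite{fri}, and
claim no priority over them for any common step.

\bigskip
{\bf Proof of Theorem \ref{baire}.}
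We use three classical facts (see Kechris \cite[\S24]{kec}). A real
function on $\rr$ or $\rr^2$ is Baire 1 iff the preimage of every open
set is $F_\sigma$. In particular, lower semicontinuous functions are
Baire 1. The restriction of a Baire 1 function to a nonempty closed set
has a point of continuity (Baire's theorem).

Recall also that every $A\su[0,1]$ has a measurable hull, that is, a
measurable set $E$ with $A\su E\su[0,1]$ such that all measurable
subsets of $E\se A$ are null.

\begin{lemma}[Bourgain, Fremlin, Talagrand]\label{one}
Suppose $f:\rr\times[0,1]\to[0,1]$ has every $f_x$ measurable and every
$f^t$ Baire 1. Then $F(x)=\int_0^1f(x,t)\,dt$ is Baire 1.
\end{lemma}

\pf
It suffices to show that $F$ is the supremum of countably many Baire 1
functions. For then every set $\{F>a\}$ is $F_\sigma$, and the same
result for $1-f$ shows that every set $\{F<a\}$ is $F_\sigma$.

Fix $\ep>0$. By recursion on countable ordinals $\al$ we choose rational
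open intervals $U_\al$, measurable sets $E_\al\su[0,1]$ and rationals
$c_\al\ge0$. With
$$W_\al=\bigcup_{\be<\al}U_\be\times E_\be,$$
they will satisfy:
\begin{enumerate}
\item[(i)] $\la(E_\al)>0$, and $E_\al$ is disjoint from every earlier
$E_\be$ with $U_\be=U_\al$;
\item[(ii)] for every $x$, we have $c_\al\le f(x,t)\le c_\al+\ep$ for
almost all $t\in(W_{\al+1}\se W_\al)_x$.
\end{enumerate}

At stage $\al$, consider the closed sets $P_t=\rr\se(W_\al)^t$. If
$P_t$ is empty for almost all $t$, stop. Otherwise, for each $t$ with
$P_t\ne\emptyset$, Baire's theorem gives a rational open interval $U$
and a rational $c\ge0$ such that
$$U\cap P_t\ne\emptyset\quad\mbox{and}\quad
c\le f^t\le c+\ep\ \mbox{ on }U\cap P_t.$$
There are only countably many pairs $(U,c)$, so one pair $(U_\al,c_\al)$
works for all $t$ in some set $A$ of positive outer measure. Since
$U_\al$ meets $P_t$ for $t\in A$, the set $A$ misses each of the
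countably many earlier $E_\be$ with $U_\be=U_\al$. Let $E_\al$ be a
measurable hull of $A$ which also misses them. Then (i) holds.
Condition (ii) is vacuous for $x\notin U_\al$. For $x\in U_\al$, the
points $t\in E_\al\se(W_\al)_x$ at which it fails form a measurable
subset of $E_\al\se A$, which is null.

By (i), each rational interval is used only countably often. So the
recursion stops at some $\ga<\om_1$, and then $\la((W_\ga)_x)=1$ for
every $x$.

The horizontal sections of $W_\al$ are open, so
$m_\al(x)=\la((W_\al)_x)$ is lower semicontinuous by Fatou's lemma.
Hence $m_{\al+1}-m_\al$ is a nonnegative Baire 1 function. For each $x$,
the sets $(W_{\al+1}\se W_\al)_x$, $\al<\ga$, partition almost all of
$[0,1]$. Integrating (ii) over these sets gives
$$F-\ep\ \le\ \sum_{\al<\ga}c_\al\,(m_{\al+1}-m_\al)\ \le\ F$$
everywhere. The finite subsums, for $\ep=1,\frac12,\frac13,\dots$, are
countably many Baire 1 functions with supremum $F$.
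\qed

\medskip
Now let $f$ be as in the theorem. Fix a homeomorphism
$\theta:\rr\to(0,1)$. The sections of $\theta\circ f$ satisfy the same
hypotheses as those of $f$. For $n\ge1$ and each interval
$I=[k/n,(k+1)/n)$ with $k$ an integer, put
\begin{equation}\label{avg}
F_I(x)=n\int_I\theta(f(x,t))\,dt,\qquad
f_n(x,y)=\theta^{-1}(F_I(x))\quad(y\in I).
\end{equation}
Approximate continuity of the vertical sections gives $f_n\to f$ at
every point. By Lemma \ref{one} and a linear change of variable, each
$F_I$ is Baire 1. For open $V\su\rr$ the set
$$f_n^{-1}(V)=\bigcup_I F_I^{-1}(\theta(V))\times I$$
is therefore $F_\sigma$. Thus each $f_n$ is Baire 1, and $f$ is Baire 2.
\qed

\bigskip
{\bf Proof of Theorem \ref{random}.}
Let $M$ be a countable transitive model of ZFC+CH. In $M$, give
$\Omega=2^{\om_2}$ the product measure, and let $G:\om_2\to2$ be generic
over $M$ for its measure algebra.

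By a {\em name} we mean a function $\xi:\Omega\to\rr$ or
$h:\Omega\times\rr\to[0,1]$ in $M$ which is a Borel function of
countably many coordinates of $\Omega$ (and, for $h$, of the real
variable). It is {\em supported} in $\Sigma\su\om_2$ if these
coordinates can be taken from $\Sigma$. Evaluating the Borel code at $G$
gives a real $\xi(G)$, or a Borel function $h(G,\cdot)$, in $M[G]$.
``Forced'' means forced with Boolean value one. We use only the standard
description of names for random forcing (see Kunen \cite[\S3]{kun} and
Fremlin \cite[\S551]{fre}):
\begin{enumerate}
\item[(a)] If it is forced that some real, or some Borel function
$\rr\to[0,1]$, has a given property, then there is a name whose value is
forced to have that property.
\item[(b)] The inequality $\xi(G)\le\eta(G)$ is forced iff $\xi\le\eta$
almost everywhere on $\Omega$.
\item[(c)] Evaluation at $G$ commutes with arithmetic operations,
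substitution and integration in the real variable. Thus
$w\mapsto h(w,\xi(w))$ names $h(G,\xi(G))$, and
$w\mapsto\int_Jh(w,t)\,dt$ names $\int_Jh(G,t)\,dt$ for a bounded
rational interval $J$.
\end{enumerate}

\begin{lemma}\label{two}
In $M[G]$, suppose all sections of $f:\rr\times[0,1]\to[0,1]$ are
measurable. Then $F(x)=\int_0^1f(x,t)\,dt$ is measurable.
\end{lemma}

\pf
We work in $M$. We may assume that the hypothesis is forced, replacing
$f$ by $0$ where it fails. A measurable function with values in $[0,1]$
has a Borel majorant and a Borel minorant, with values in $[0,1]$, which
equal it almost everywhere. So by (a), for each name
$H:\Omega\times\rr\to[0,1]$ we can choose names $\xi=\xi_H$ and
$\varphi=\varphi_H$ for which the following are forced:
\begin{gather}
\mbox{if }H(G,x)>F(x)\mbox{ for some $x$, then this holds for }
x=\xi(G);\label{wit}\\
\varphi(G,\cdot)\ge f_{\xi(G)}\mbox{ on }[0,1],\qquad
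\int_0^1\varphi(G,t)\,dt=F(\xi(G)).\label{maj}
\end{gather}
Choose $\xi'_H$ and $\varphi'_H$ in the same way for $1-f$ and $1-F$.

By CH, only $\om_1$ names are supported in a given set of size $\om_1$.
Closing off in $\om_1$ steps, we obtain $\Sigma\su\om_2$ of size $\om_1$
such that $\xi_H,\varphi_H,\xi'_H,\varphi'_H$ are supported in $\Sigma$
whenever $H$ is. Write the points of $\Omega$ as
$(u,v)\in2^\Sigma\times2^{\om_2\se\Sigma}$, and omit any variable on
which a name does not depend. Use countably many coordinates of $v$ as
the binary digits of a number $\tau(v)$, which is then uniformly
distributed on $[0,1]$.

Let $h$ name a Borel minorant of $f^{\tau(G)}$ which equals it almost
everywhere, and let $k$ do the same for $1-f^{\tau(G)}$. Put
$$H(u,x)=\int h(u,v,x)\,dv,\qquad K(u,x)=\int k(u,v,x)\,dv.$$
These names are supported in $\Sigma$, and hence so are $\xi=\xi_H$ and
$\varphi=\varphi_H$. It is forced that
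$$h(G,\xi(G))\le f(\xi(G),\tau(G))\le\varphi(G,\tau(G)).$$
By (b) and (c), $h(u,v,\xi(u))\le\varphi(u,\tau(v))$ for almost all
$(u,v)$. Integrating in $v$, we get
$$H(u,\xi(u))\le\int_0^1\varphi(u,t)\,dt
\quad\mbox{for almost all }u.$$
By (b), (c) and (\ref{maj}), it is forced that
$H(G,\xi(G))\le F(\xi(G))$. So (\ref{wit}) shows that $H(G,\cdot)\le F$
everywhere. The same argument applies to $K$ and $1-F$, and therefore
\begin{equation}\label{squeeze}
H(G,x)\le F(x)\le1-K(G,x)\quad\mbox{for every $x$ in }M[G].
\end{equation}

Finally, let $J$ be a bounded rational interval. By the choice of $h$
and $k$, we have $\int_J(h+k)(u,v,x)\,dx=\la(J)$ for almost all $(u,v)$.
By Fubini's theorem, $\int_J(H+K)(u,x)\,dx=\la(J)$ for almost all $u$,
and so $\int_J(H+K)(G,x)\,dx=\la(J)$. Hence the two Borel bounds in
(\ref{squeeze}) agree almost everywhere, and $F$ is measurable.
\qed

\medskip
Given $f$ as in the theorem, define $F_I$ and $f_n$ by (\ref{avg}).
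Lemma \ref{two} makes each $F_I$ measurable. Thus each $f_n$ is
measurable, and so is their pointwise limit $f$.
\qed

\bigskip
{\bf Remarks.}
The proof of Lemma \ref{one} works with any probability space in place
of $[0,1]$, and with any Polish space and a countable base in place of
$\rr$ and the rational intervals. So it gives the whole of the theorem
quoted from \cite{bft} in \cite{lm}.

In Lemma \ref{two}, CH serves only to count names. Over an arbitrary
ground model one can take $|\Sigma|=2^{\om}$, so it is enough to add
more than continuum many random reals. Moreover, if every $f^t$ is
Borel, we can let $h$ name $f^{\tau(G)}$ itself and take $k=1-h$. The
bounds in (\ref{squeeze}) then coincide, and $F$ is Borel. Consequently,
in these models a function with approximately continuous vertical
sections and Borel horizontal sections is Borel.

\begin{thebibliography}{99}

\bibitem{bft} J. Bourgain, D. H. Fremlin and M. Talagrand, Pointwise
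compact sets of Baire-measurable functions, Amer. J. Math. 100 (1978),
845--886.

\bibitem{cl} K. Ciesielski and M. Laczkovich, Strong Fubini properties
for measure and category, Fund. Math. 178 (2003), 171--188.

\bibitem{dav} R. O. Davies, Separate approximate continuity implies
measurability, Proc. Cambridge Philos. Soc. 73 (1973), 461--465.

\bibitem{fre} D. H. Fremlin, {\em Measure Theory, Vol. 5: Set-theoretic
Measure Theory}, Torres Fremlin, 2008.

\bibitem{fri} H. Friedman, A consistent Fubini--Tonelli theorem for
nonmeasurable functions, Illinois J. Math. 24 (1980), 390--395.

\bibitem{kec} A. S. Kechris, {\em Classical Descriptive Set Theory},
Springer, 1995.

\bibitem{kun} K. Kunen, Random and Cohen reals, in {\em Handbook of
Set-Theoretic Topology}, North-Holland, 1984, 887--911.

\bibitem{lm} M. Laczkovich and A. W. Miller, Measurability of functions
with approximately continuous vertical sections and measurable
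horizontal sections, Colloq. Math. 69 (1995), 299--308;
arXiv:math/9411206.

\bibitem{ship} J. Shipman, Cardinal conditions for strong Fubini
theorems, Trans. Amer. Math. Soc. 321 (1990), 465--481.

\end{thebibliography}

\end{document}
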